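\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ball}{\mathbb{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\pagestyle{myheadings}
\markboth{Index of Functional Operators}{Index of Functional Operators}
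\title{Boutet de Monvel's Algebra and\\ the Index of Functional Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $C^*$-algebra generated on $L^2$ by a finitely generated group of
volume preserving diffeomorphisms, and in it the ideal $\fN$ of elements whose
trajectory symbols vanish. For every closed manifold $Y$ of dimension at least two
we construct such a group on $Y\times\ball^3$ and an isometric Poisson type operator $K$ with
$$
K\,\Psi(Y)\,K^*\subset\fN+\fK ,
$$
where $\Psi(Y)$ is the algebra of pseudodifferential operators of order zero and $\fK$
that of the compact operators. A single group on $\T^2\times\ball^3$ absorbs in this way
every separable nuclear $C^*$-algebra containing $\fK$, in particular Boutet de Monvel's
algebra of every compact manifold with boundary. On every manifold of dimension at least three,
and for every integer $k$, we find volume preserving diffeomorphisms $g_j$ and signs such that
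$$
u\longmapsto \pm\, u\circ g_1\pm\dots\pm u\circ g_N
$$
is a Fredholm operator of index $k$ on $L^2$. On $\R^3$ the $g_j$ can be taken affine.
\medskip

{\bf Math.\ Subject Classification}: 58J32, 58J40, 47A53, 19K56, 46L80
\end{abstract}

\section*{Introduction}

A functional operator is a finite sum of weighted shifts $u\mapsto w\cdot(u\circ g)$.
When a pseudodifferential calculus is enlarged by a group of diffeomorphisms, the functional
operators take over the role of the multiplication operators. They involve neither derivatives
nor integrals, and one expects them to make no contribution to the index.

For multiplication operators this fact is one half of the proof which Melo, Schick and Schrohe
\cite{MSS} gave of Boutet de Monvel's index theorem \cite{BdM}. Let $X$ be a compact connected
manifold with nonempty boundary, $\fA$ the $C^*$-closure of the operators of order and class zero
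in Boutet de Monvel's calculus, and $\fK$ the ideal of compact operators. They obtain a split exact sequence
$$
0\to K_1(C(X))\to K_1(\fA/\fK)\stackrel{p}{\to}K_0(C_0(T^*X^\circ))\to0
$$
and deduce $\ind A=\ind_t(p[A])$. The first group consists of invertible multiplication operators,
and a complement consists of operators to which the Atiyah-Singer theorem applies.

In this article we show that, with shifts, the analog of the first group can be as complicated
as the whole theory. For a suitable finitely generated group, linear combinations of shifts with
\emph{constant} coefficients approximate, modulo compact operators, a copy of
the entire algebra $\fA$.

Let $\Gamma$ be a countable group of volume preserving diffeomorphisms of a manifold $M$. An element
$a=\sum a_gg$ of the group ring $\C\Gamma$ acts on $L^2(M)$ by
$$
T(a)u=\sum a_g\,u\circ g^{-1}.
$$
The standard symbol of an operator $\sum P_gT(g)$ with pseudodifferential coefficients is the
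\emph{trajectory symbol}, the element $\sum\sigma(P_g)g$ of the reduced crossed product
$C(S^*M)\rtimes_r\Gamma$. For $T(a)$ it is the convolution operator $\lambda(a)$ on $\ell^2(\Gamma)$.
Since our actions need not be free, we also use the permutation representation $\pi$ on $\ell^2(M)$,
where $M$ is regarded as a set. It contains the representations on all orbits. We put
$\vartheta=\lambda\oplus\pi$ and
$$
\fN=\{A\mid T(a_k)\to A\ \text{ and }\ \vartheta(a_k)\to0\ \text{ in norm, for some } a_k\in\C\Gamma\}.
$$
This is a closed ideal in the $C^*$-closure of $T(\C\Gamma)$, so $\fN+\fK$ is a $C^*$-algebra.

If $\Gamma$ is amenable, then $\|T(a)\|\le\|\lambda(a)\|$ and $\fN=0$. If in addition the action is
topologically free, the isomorphism theorem of Antonevich and Lebedev \cite{AL} shows that
Fredholm functional operators are invertible. Index theory with shifts has been developed on this basis;
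see Nazaikinskii, Savin and Sternin \cite{NSS} and, for recent Fredholm criteria, \cite{BNSS,BSS}.
For isometric partial actions on manifolds with boundary, Ewert, Savin and Schrohe \cite{ESS} obtain a
splitting into two summands, similar to the one above. They show that the second summand does not
contribute to the index when the group has polynomial growth.

It is well known that for non-amenable groups a spectral gap produces projections which the regular
representation does not see. Such projections underlie the counterexamples of Higson, Lafforgue and
Skandalis \cite{HLS}. The one we use, the projection onto radial functions, is of the kind
studied by Dru\c tu and Nowak \cite{DN} on warped cones. Our contribution is to identify what
the compressions of other group elements by this projection generate.

In Section 1 we define the group and show that linear maps compress to Wiener-Hopf operators.
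In Section 2 we show that flows compress to semiclassical pseudodifferential operators, the
square of the radius being the semiclassical parameter. The passage from these two classes to
operators of order zero follows an idea of Aastrup, Melo, Monthubert and Schrohe \cite{AMMS}
and of Debord and Skandalis \cite{DS}. It leads in Section 3 to our first result.

For a closed Riemannian manifold $Y$ and a group $G$ of volume preserving diffeomorphisms of $Y$,
let $\Psi_G(Y)$ be the $C^*$-algebra on $L^2(Y)$ generated by the classical pseudodifferential operators
of order zero and the shifts by $G$. The case $G=\{1\}$ is allowed. We write $\ball^d$ for a closed ball in $\R^d$.

\begin{theorem}\label{t1}
Let $\dim Y\ge2$, let $G$ be finitely generated, and let $d\ge3$. There are a finitely generated group $\Gamma$ of
volume preserving diffeomorphisms of $M=Y\times\ball^d$ and isometries $K_1,K_2,\ldots\colon L^2(Y)\to L^2(M)$ with
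mutually orthogonal ranges such that
$$
K_i\,\Psi_G(Y)\,K_j^*\subset\fN+\fK\qquad\text{for all }i,j.
$$
Moreover, $fK_i-K_if$ is compact for every $f\in C(Y)$.
\end{theorem}

Combined with Kirchberg's existence theorem, a special case already gives a universal group:

\begin{theorem}\label{t2}
Let $\Gamma$ be the group of Theorem \ref{t1} for $Y=\T^2$, $G=\SL_2(\Z)$ and $d=3$. Let $\fA$ be any separable nuclear
$C^*$-algebra of operators on a separable infinite-dimensional Hilbert space $\fH$ which contains $1$ and $\fK$. Then there is
an isometry $J\colon\fH\to L^2(\T^2\times\ball^3)$ with
$$
J\fA J^*\subset\fN+\fK .
$$
This applies to Boutet de Monvel's algebra of every compact manifold with boundary.
\end{theorem}

Thus every elliptic boundary value problem in $\fA$, after adding an identity operator, is unitarily equivalent
modulo $\fK$ to a norm limit of operators $T(a)$ whose symbols $\vartheta(a)$ tend to $1$. We explain this in Section 4, and we
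prove there that a nonzero index occurs on every manifold of dimension at least three:

\begin{theorem}\label{t3}
Let $d\ge3$.
\begin{enumerate}
\item[\rm(a)] Let $X$ be a $d$-dimensional manifold, with or without boundary, with a smooth positive density.
There is a finitely generated group $\Gamma$ of volume preserving diffeomorphisms, supported in a ball in $X^\circ$,
with the following property. For all $k\in\Z$ and $\varepsilon>0$ there is $a\in\Q\Gamma$ such that $T(a)$ is Fredholm on $L^2(X)$,
$$
\ind T(a)=k,\qquad\text{and}\qquad\|\vartheta(a)-1\|<\varepsilon .
$$
\item[\rm(b)] The same property, with $\lambda$ in place of $\vartheta$, holds on $L^2(\R^d)$ for a finitely generated group of
affine maps of determinant one.
\end{enumerate}
\end{theorem}

Clearing denominators gives the signed sums in the abstract.

For the index problem with shifts these results are negative ones. They show that the $K$-theory class of the trajectory symbol
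does not determine the index, and how much this symbol can miss. We do not obtain a corrected index formula for
general non-amenable actions, and we do not settle whether Theorem \ref{t3} holds for $d=2$.

\section{The Group and Its Radial Part}\label{s1}

We work on $Y\times\R^d$, $d\ge3$, with points $(y,x)$. The set $Y\times\ball^d$ will be invariant for a large ball $\ball^d$,
and all statements restrict to it. In this section $Y$ may also be a point. We write $A\equiv A'$ if $A-A'$ is compact,
and $d\omega$ for the invariant probability measure on $S^{d-1}$.

\subsection{The Generators}

For $B\in\SL_d(\R)$ there is a compactly supported volume preserving diffeomorphism of $\R^d$ which agrees with $B$ near $0$.
Indeed, $B$ is a product of time-one maps of divergence free linear vector fields. These correspond to exact $(d-1)$-forms, whose
primitives can be cut off. Conjugating with a dilation, we can arrange either that the support lies in the open unit
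ball, or that the diffeomorphism agrees with $B$ on the closed unit ball.

Choose finitely many such diffeomorphisms, supported in the open unit ball, whose linear parts generate a dense subgroup of
$\SL_d(\R)$. The elementary matrices $1+e_{ij}$ and $1+\sqrt2\,e_{ij}$, $i\neq j$, will do. Let $\Gamma_0$ be the group they generate.
For $\beta\in\Gamma_0$ and $W\in\SL_d(\R)$ put
$$
Z(\beta,W)=\{x\ne0\mid\nabla_x|W\beta^{-1}(x)|^2\ \text{is a multiple of}\ x\}.
$$

\begin{lemma}\label{generic}
There is $W\in\SL_d(\R)$ such that, for every $\beta\in\Gamma_0$, the set $Z(\beta,W)$ is a one-dimensional submanifold, closed
as a subset of $\R^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
The gradient equals $2\,(D\beta^{-1})^TSz$, where $S=W^TW$ and $z=\beta^{-1}(x)\ne0$. The variations $\dot S$ of $S$ are the symmetric
matrices with $\tr(S^{-1}\dot S)=0$. The vector $\dot Sz$ is arbitrary, since the trace condition can be met by adding a multiple of
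the orthogonal projection onto $z^\perp$. Hence the component of the gradient orthogonal to $x$, a section of a bundle of rank $d-1$ over
$(\R^d\setminus\{0\})\times\SL_d(\R)$, is transverse to the zero section. By parametric transversality the assertion holds for
each $\beta$ and almost every $W$, and $\Gamma_0$ is countable.
\end{proof}

\begin{lemma}\label{fields}
Let $\dim Y\ge2$. There are divergence free vector fields $V_1,\dots,V_l$ on $Y$ which span every tangent space and for which
$$
v\colon T^*Y\to\R^l,\qquad v(y,\eta)=\big(\langle\eta,V_1(y)\rangle,\dots,\langle\eta,V_l(y)\rangle\big),
$$
is injective on the complement of the zero section.
\end{lemma}

\begin{proof}
Embed $Y$ in a Euclidean space with coordinates $z_a$. Take a basis of the span of the vector fields dual to the one-forms
$d^*(P\,dz_a\wedge dz_b)$, where $P$ is a polynomial of degree at most three. These are divergence free since $d^*d^*=0$.
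Given $y\ne y'$, let $P(z)=\ell(z)|z-y'|^2$ with $\ell$ affine and $\ell(y)=0$. The one-form then vanishes at $y'$. At $y$ it is, up to a
nonzero factor, the contraction of $dz_a\wedge dz_b$ with the gradient of $\ell$ on $Y$. As $\dim Y\ge2$, these contractions span $T^*_yY$.
So our space contains fields which vanish at $y'$ and take any given value at $y$. Both assertions follow.
\end{proof}

We fix $W$ and the $V_j$, and let $\Gamma$ be generated by the following diffeomorphisms of $Y\times\R^d$. All of them preserve the volume.

\begin{enumerate}
\item The elements of $\Gamma_0$, acting on $x$.
\item A compactly supported volume preserving diffeomorphism $\alpha$ of $\R^d$ with $\alpha^{-1}(x)=Wx$ for $|x|\le1$.
\item The maps
$$
\zeta_{j,\mu}(y,x)=\big(\exp(-\mu h(x)V_j)\,y,\ x\big),\qquad 1\le j\le l,\quad\mu\in\Z+\sqrt2\,\Z,
$$
where $h\in C_c^\infty(\R^d)$ is real and $h(x)=x_1^2$ for $|x|\le1$. The values $\mu=1,\sqrt2$ generate all of them.
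They are omitted if $Y$ is a point.
\item Finitely many cut-off rotations $\tilde r$, described below.
\item The elements of $G$, acting on $y$.
\end{enumerate}

Let $\Gamma_1$ be the subgroup generated by the first three families. It fixes $Y\times\{0\}$ pointwise and is supported in $\{|x|<R\}$ for
some $R>1$.

For the fourth family we use the solution of the Ruziewicz problem by Margulis \cite{Ma} and Sullivan \cite{Su} for $d\ge5$ and by Drinfeld
\cite{Dr} for $d=3,4$; see also \cite{Lu}. It provides a finite set $\cS=\cS^{-1}\subset\SO(d)$ and $q<1$ with
\begin{equation}\label{gap}
\Big\|\frac1{|\cS|}\sum_{r\in\cS}u\circ r\Big\|\le q\|u\|\qquad\text{for all }u\in L^2(S^{d-1})\text{ of mean zero}.
\end{equation}
Write $r\in\cS$ as $\exp(\xi_r)$ with $\xi_r$ skew-symmetric. Put $\tilde r(x)=\exp(\chi(|x|)\xi_r)x$, where $\chi$ is smooth, equals $1$ on $[0,R]$,
and vanishes on $[R+1,\infty)$. We take $\ball^d$ of radius $R+2$. Any other radius is obtained by a dilation.

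\subsection{The Projection onto Radial Functions}

Let $\Pi$ be the orthogonal projection of $L^2(Y\times\R^d)$ onto the functions which are radial in $x$. Put
$$
H=\frac1{2|\cS|}\sum_{r\in\cS}(\tilde r+\tilde r^{-1})\in\C\Gamma .
$$

\begin{lemma}\label{compress}
$\Pi\,T(\gamma-\gamma')\,\Pi\in\fN$ for all $\gamma,\gamma'\in\Gamma_1$.
\end{lemma}

\begin{proof}
Let $c=\gamma-\gamma'$. The operator $T(c)$ acts on $L^2(\{|x|<R\})$ and vanishes on the orthogonal complement. On this subspace $T(H)^k\to\Pi$
in norm, by \eqref{gap}. Hence $T(H^kcH^k)\to\Pi T(c)\Pi$.

Next we check that the average over $\cS$ has norm at most $q$ on $\ell^2(S^{d-1})$. For a finitely supported function $f$, let $f_\delta$ be the function which equals
$f(\omega)$ on the cap of radius $\delta$ around each $\omega\in\supp f$ and is zero elsewhere. On functions supported in a given finite set, and for small $\delta$,
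the map $f\mapsto f_\delta$ is a multiple of an isometry into $L^2(S^{d-1})$. It commutes with rotations, and the mean of $f_\delta$ is $o(\|f_\delta\|)$ as $\delta\to0$.
So the claim follows from \eqref{gap}.

Since $\pi(c)$ acts only on $\ell^2(\{0<|x|<R\})$, we get $\pi(H^kcH^k)\to0$. Finally, $H$ is self-adjoint with nonnegative coefficients. For a point $m$ with
$0<|x|<R$ this gives
$$
\|\lambda(H)\|=\lim_k\langle\lambda(H)^{2k}\delta_1,\delta_1\rangle^{1/2k}\le\limsup_k\langle\pi(H)^{2k}\delta_m,\delta_m\rangle^{1/2k}\le q .
$$
Thus also $\lambda(H^kcH^k)\to0$.
\end{proof}

We use the variables $t=|x|^2$ and $s=\log t$. The range of $\Pi$ is identified with $L^2(\R_s)\otimes L^2(Y)$ by the unitary map
$$
f\longmapsto c_d\,|x|^{-d/2}f(2\log|x|,y).
$$
Operators on this space are extended by zero to its complement. Let $D=-i\partial_s$, and let $E$ be multiplication by the characteristic function of $\{s\le0\}$.

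We need two standard facts about operators on $L^2(\R)$, for $\psi\in C_0(\R)$. First, $f\,\psi(D)$ is compact if $f\in L^\infty(\R)$ tends to zero at infinity.
Second, $[E,\psi(D)]$ is compact. In particular, $\psi\mapsto E\psi(D)$ is a $*$-homomorphism modulo compact operators.

\subsection{Wiener-Hopf Operators}

For $C\in\SL_d(\R)$, the operator $u\mapsto\Pi(u\circ C)$ on radial functions sends $f$ to $\int|C\omega|^{-d/2}f(s+2\log|C\omega|)\,d\omega$. So it equals $\varphi_C(D)$,
where $\varphi_C$ is the spherical function
$$
\varphi_C(\tau)=\int_{S^{d-1}}|C\omega|^{-d/2+2i\tau}\,d\omega .
$$
For fixed $\tau$ it depends continuously on $C$, and $\varphi_1=1$.

\begin{lemma}\label{spherical}
If $C$ is not orthogonal, then $\varphi_C\in C_0(\R)$. The functions $C\mapsto\varphi_C(\tau)$, $\tau\in\R$, are nonconstant and pairwise different.
\end{lemma}

\begin{proof}
If $C$ is not orthogonal, $\log|C\omega|$ is a nonconstant real-analytic function on the sphere. It therefore has an absolutely continuous distribution, and the
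Riemann-Lebesgue lemma applies.

Let $C_\varepsilon=\varepsilon^{-1/d}\diag(1,\dots,1,\varepsilon)$ and $\omega=(\omega',\omega_d)$. Since $d/2<d-1$, the function $|\omega'|^{-d/2}$ is integrable. By dominated convergence,
$$
\varphi_{C_\varepsilon}(\tau)=\varepsilon^{\frac12-\frac{2i\tau}d}\big(c(\tau)+o(1)\big),\quad\varepsilon\to0,\qquad c(\tau)=\int|\omega'|^{-d/2+2i\tau}d\omega .
$$
Up to a positive constant, $c(\tau)$ is the value of Euler's beta function at $(\frac{d-2}4+i\tau,\frac12)$, so it is not zero. Hence $\varphi_{C_\varepsilon}(\tau)$ tends to $0$, and its
asymptotic behavior determines $\tau$.
\end{proof}

\begin{lemma}\label{wh}
There is a dense subspace of $\psi\in C_0(\R)$ for which there exists an operator $X_\psi$ on $L^2(\R)$ with
$$
X_\psi=EX_\psi,\qquad X_\psi\equiv E\psi(D),\qquad X_\psi\otimes1\in\fN .
$$
\end{lemma}

\begin{proof}
Let $\beta\in\Gamma_0$ have linear part $B$ at the origin. By Lemma \ref{compress},
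$$
\Pi\,T(\beta\alpha-\alpha)\,\Pi=X_\beta\otimes1\in\fN
$$
for an operator $X_\beta$ on the radial functions on $\R^d$. Since $\beta$ is supported in the unit ball, where $\alpha^{-1}=W$, we have
$$
X_\beta u=E\,\Pi\,(u\circ W\circ\beta^{-1}-u\circ W).
$$

Let $\theta=W\circ\beta^{-1}$ and $\Omega=\{\delta\le|x|\le1\}$ with $\delta>0$. We claim that $u\mapsto1_\Omega\Pi(u\circ\theta)$ is compact on radial functions.
The map $x\mapsto(|x|,|\theta(x)|)$ is a submersion outside $Z\cup\{0\}$, where $Z=Z(\beta,W)$. So $u\mapsto\Pi(\chi\cdot u\circ\theta)$ has a smooth compactly supported
kernel whenever $\chi\in C_c^\infty(\R^d\setminus(Z\cup\{0\}))$.

Choose $0\le\chi\le1$ equal to $1$ at all points of $\Omega$ whose distance from $Z$ exceeds $\varepsilon$. By Lemma \ref{generic}, the remaining points of $\Omega$ are covered
by $O(1/\varepsilon)$ balls of radius $\varepsilon$. They make up a fraction $O(\varepsilon^{d-2})$ of each sphere $\{|x|=r\}\subset\Omega$, uniformly in $r$. The Cauchy-Schwarz inequality on
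the spheres gives
$$
\|\Pi\,1_\Omega(1-\chi)\|^2=O(\varepsilon^{d-2}).
$$
As $d\ge3$, the claim follows.

For small $\delta$ we have $\theta=WB^{-1}$ on $\{|x|\le\delta\}$. This matrix is not orthogonal, again by Lemma \ref{generic}. Applying the claim to $\beta$ and to the identity, we find
$$
X_\beta\equiv E\psi_\beta(D),\qquad\psi_\beta=\varphi_{WB^{-1}}-\varphi_W\in C_0(\R).
$$
The matrices $WB^{-1}$ are dense in $\SL_d(\R)$. If all $\psi_\beta$ vanished at $\tau$, then $C\mapsto\varphi_C(\tau)$ would be constant. If they all agreed at $\tau\neq\tau'$, then
$C\mapsto\varphi_C(\tau)-\varphi_C(\tau')$ would be constant, hence zero. Lemma \ref{spherical} excludes both. By the Stone-Weierstrass theorem the $\psi_\beta$ generate $C_0(\R)$.

Consequently, for each $\psi'\in C_0(\R)$ the $C^*$-algebra generated by the $X_\beta$ contains an operator $X'\equiv E\psi'(D)$. Then $X_\beta X'$ has the required properties for
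$\psi=\psi_\beta\psi'$. These products span a dense subspace of $C_0(\R)$.
\end{proof}

\section{Semiclassical Families}\label{s2}

From now on $\dim Y\ge2$, until we come to the proof of Theorem \ref{t3}. Let $\Lambda=(1+\Delta)^{1/2}$, with $\Delta$ the nonnegative Laplacian on $Y$.

\begin{definition}
An \emph{admissible family} is a bounded norm continuous map $a\colon(0,1]\to\fK(L^2(Y))$ which for small $t$ is a semiclassical pseudodifferential operator of order $-\infty$ with parameter
$t$. Its principal symbol is denoted by $\sigma(a)\in C_0(T^*Y)$.
\end{definition}

We extend such a family by zero for $t>1$ and let it act on $L^2(\R_s)\otimes L^2(Y)$ by multiplication with $a(e^s)$. The following facts belong to the standard semiclassical calculus, see
\cite[Chapters 4, 13, 14]{Zw}.

\begin{enumerate}
\item Principal symbols multiply under composition, and $\|[f,a(t)]\|=O(t)$ for $f\in C^\infty(Y)$. There is a constant $c_Y$ such that
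\begin{equation}\label{norm}
\limsup_{t\to0}\|a(t)\|\le c_Y\sup|\sigma(a)| .
\end{equation}
\item For $\chi\in C_c^\infty((0,\infty))$ and any Riemannian metric, $\chi(t\Lambda)$ is admissible with symbol $\chi(|\eta|)$. Its microsupport avoids the zero section.
\item If $P$ is a classical pseudodifferential operator of order zero, then $P\chi(t\Lambda)$ is admissible with symbol $\sigma(P)\chi(|\eta|)$. Indeed, if $P$ has the symbol $P(y,\eta)$ in a chart,
then $P(y,\eta/t)$ is a semiclassical symbol with leading term $\sigma(P)$ away from $\eta=0$.
\end{enumerate}

\begin{lemma}\label{compact}
Let $a$ be an admissible family. If $k$ is a compact operator on $L^2(\R)$, then $(k\otimes1)a$ and $a(k\otimes1)$ are compact. For $\psi,\psi'\in C_0(\R)$, the norm of $\psi(D)\,a\,\psi'(D)$ modulo $\fK$ is at most
$c_Y\|\psi\|_\infty\|\psi'\|_\infty\sup|\sigma(a)|$.
\end{lemma}

\begin{proof}
For $\delta>0$, the operator $1_{\{t\ge\delta\}}a$ is a norm limit of finite sums $f\otimes k'$ with $f$ bounded and $k'$ compact. Also $k1_{\{t\ge\delta\}}\to k$ and $1_{\{t\ge\delta\}}k\to k$ in norm as $\delta\to0$. This gives the first assertion.
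Since $\psi(D)1_{\{\delta\le t\le1\}}$ is compact on $L^2(\R)$, we may replace $a$ by $1_{\{t<\delta\}}a$ in the second. It then follows from \eqref{norm}.
\end{proof}

Let $U_j(z)u=u\circ\exp(zV_j)$. This is a unitary group $e^{izD_j}$ on $L^2(Y)$, because $V_j$ is divergence free. For $\rho\in L^1(\R^l)$ we put
$$
Q_\rho(t)=\int_{\R^l}\rho(z)\,U_1(tz_1)\cdots U_l(tz_l)\,dz,\qquad\check\rho(\xi)=\int_{\R^l}\rho(z)e^{iz\cdot\xi}\,dz .
$$

\begin{lemma}\label{Q}
Let $\rho\in C_c^\infty(\R^l)$. There is $t_0>0$ such that $Q_\rho(t)$, $0<t\le t_0$, is a semiclassical operator of order $-\infty$, norm continuous in $t$, with principal symbol $\check\rho\circ v$.
\end{lemma}

\begin{proof}
We have $Q_\rho(t)u(y)=\int\rho(z)u(\Phi_{tz}(y))\,dz$ with $\Phi_z=\exp(z_lV_l)\circ\dots\circ\exp(z_1V_1)$. So the kernel is supported within distance $O(t)$ of the diagonal.
In a chart, $\Phi_{tz}(y)=y+t\,w(t,z,y)$ with $w$ smooth and $w(0,z,y)=\sum z_jV_j(y)$. Hence $Q_\rho(t)$ is the semiclassical left quantization of
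$$
\int\rho(z)\,e^{i\langle\eta,\,w(t,z,y)\rangle}\,dz .
$$
For small $t$, the map $z\mapsto w(t,z,y)$ is a submersion near $\supp\rho$. Integration by parts shows that this function is rapidly decreasing in $\eta$, with all derivatives and uniformly in $t$.
At $t=0$ it equals $\check\rho\circ v$.
\end{proof}

\begin{lemma}\label{main}
Let $a$ be an admissible family whose symbol has compact support in the complement of the zero section. Then
$$
\psi(D)\,a\,\psi'(D)\in\fN+\fK\qquad\text{for all }\psi,\psi'\in C_0(\R).
$$
\end{lemma}

\begin{proof}
The operators $\Pi T(\zeta_{j,\mu})\Pi$ are multiplications by operator-valued functions of $t$. Let $\fB$ be the $C^*$-algebra they generate. It commutes with $E$, and it is contained in
$\fN+\C\Pi$ by Lemma \ref{compress}. For $t\le1$ the function belonging to $\zeta_{j,\mu}$ is
$$
\int_{S^{d-1}}U_j(\mu t\omega_1^2)\,d\omega=F(\mu tD_j),\qquad F(\xi)=\int_{S^{d-1}}e^{i\xi\omega_1^2}\,d\omega .
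$$
We have $F\in C_0(\R)$, $F(0)=1$ and $F'(0)=i/d$. As $\mu\ne0$ can be arbitrarily small, the functions $F(\mu\,\cdot)$ separate points and have no common zero. So the $C^*$-algebra $E\fB$
contains the family $f(tD_j)$, $t\le1$, for every $f\in C_0(\R)$.

If $\rho=\rho_1\otimes\dots\otimes\rho_l$, then $Q_\rho(t)=\check\rho_1(tD_1)\cdots\check\rho_l(tD_l)$. Since $\|Q_\rho(t)\|\le\|\rho\|_{L^1}$, it follows that $E\fB$ contains the family
$Q_\rho(t)$, $t\le1$, for every $\rho\in L^1(\R^l)$.

By Lemma \ref{fields}, the map $v$ is proper and $\sigma(a)$ is constant on its fibers. By Tietze's theorem, $\sigma(a)=f\circ v$ for some $f\in C_c(\R^l)$. Given $\varepsilon>0$, choose
$\rho\in C_c^\infty(\R^l)$ with $\|\check\rho-f\|_\infty<\varepsilon$. Choose also $0\le\rho_0\in C_c^\infty(\R^l)$ of integral one, and put
$$
b(t)=Q_\rho(t)\,Q_{\rho_0}(\delta t),\qquad0<t\le1 .
$$
The second factor is $Q_{\rho_\delta}(t)$ for a rescaled function $\rho_\delta$, so $b\in E\fB$. For small $\delta$, this factor is compact and norm continuous on all of $(0,1]$ by Lemma \ref{Q}.
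The first factor is strongly continuous. Hence $b$ is admissible, with symbol $\check\rho(v)\,\check\rho_0(\delta v)$. Decreasing $\delta$, we get
\begin{equation}\label{close}
\sup|\sigma(a)-\sigma(b)|<2\varepsilon .
\end{equation}

Write $b=E\tilde b$ with $\tilde b\in\fB$, and let $X_\psi,X_{\psi'}$ be as in Lemma \ref{wh}. Their ranges lie in the range of $E$. Therefore
$$
(X_\psi^*\otimes1)\,b\,(X_{\psi'}\otimes1)=(X_\psi^*\otimes1)\,\tilde b\,(X_{\psi'}\otimes1)\in\fN .
$$
By Lemma \ref{compact}, the left hand side is a compact perturbation of $\bar\psi(D)\,b\,\psi'(D)$. By density, $\psi(D)\,b\,\psi'(D)\in\fN+\fK$ for all $\psi,\psi'\in C_0(\R)$.
Since $\fN+\fK$ is closed, the assertion follows from \eqref{close} and Lemma \ref{compact}.
\end{proof}

\section{Embedding Boutet de Monvel's Algebra}\label{s3}

\subsection{Operators on a Closed Manifold}

Let $L=\log\Lambda\ge0$. For $\kappa\in L^2(\R)$ define
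$$
K_\kappa\colon L^2(Y)\to L^2(\R_s)\otimes L^2(Y),\qquad(K_\kappa u)(s)=\kappa(s+L)u .
$$
This is the analog of a Poisson operator, with $t=e^s$ as the normal variable. Expanding $u$ in eigenfunctions of $L$, we see that
\begin{equation}\label{poisson}
K_\kappa^*K_{\kappa'}=\Big(\int\bar\kappa\kappa'\Big)\,1,\qquad\psi(D)K_\kappa=K_{\psi(D)\kappa}.
\end{equation}
Choose real orthonormal functions $\kappa_1,\kappa_2,\ldots\in C_c^\infty((-1,0))$ and put $K_i=K_{\kappa_i}$. These are isometries with orthogonal ranges. The ranges consist of functions supported in $\{|x|\le1\}$.

Let $P$ be a classical pseudodifferential operator of order zero and $T_g$ the shift on $L^2(Y)$ by $g\in G$. The operators $PT_g$ span a dense subspace of $\Psi_G(Y)$.
For $f\in C_c(\R,L^2(Y))$ we have
$$
(K_iPT_gK_j^*f)(s)=\int_\R\kappa_i(s+L)\,PT_g\,\kappa_j(s+r+L)\,f(s+r)\,dr .
$$
In other words,
\begin{equation}\label{integral}
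K_iPT_gK_j^*=\Big(\int_\R a_r\,e^{irD}\,dr\Big)\,T(g),
\end{equation}
where
$$
a_r(e^s)=\kappa_i(s+L)\,P\,T_g\,\kappa_j(s+r+L)\,T_g^{-1}.
$$

This family vanishes for $s\ge0$. The operator $T_g\Lambda T_g^{-1}$ is the operator $\Lambda$ of the metric transported by $g$. By the facts listed in Section \ref{s2}, each $a_r$ is therefore admissible,
and its symbol has compact support away from the zero section. The map $r\mapsto a_r$ is norm continuous.

The operator $PT_g$ is bounded on the Sobolev spaces $H^{1}(Y)$ and $H^{-1}(Y)$. On the range of $\kappa_i(s+L)$ the operator $\Lambda$ is comparable to $e^{-s}$, and on the range of $\kappa_j(s+r+L)$ it is
comparable to $e^{-s-r}$. Hence
$$
\|a_r\|\le\mathrm{const}\cdot e^{-|r|}.
$$

For $\psi\in C_0(\R)$ put $\psi_r(\tau)=e^{ir\tau}\psi(\tau)$. From \eqref{integral} we get
$$
\psi(D)\,K_iPT_gK_j^*\,\psi(D)=\Big(\int_\R\psi(D)\,a_r\,\psi_r(D)\,dr\Big)\,T(g).
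$$
The integrand is now norm continuous and integrable, and it lies in $\fN+\fK$ by Lemma \ref{main}. As $\fN\,T(g)\subset\fN$, the left hand side lies in $\fN+\fK$.
Let $\psi$ run through a real approximate unit of $C_0(\R)$. Then $\psi(D)K_i\to K_i$ in norm by \eqref{poisson}, and we conclude that
$$
K_iPT_gK_j^*\in\fN+\fK .
$$

Finally, for $f\in C^\infty(Y)$,
$$
K_i^*fK_i-f=\int_{-\infty}^0\kappa_i(s+L)\,[f,\kappa_i(s+L)]\,ds .
$$
The integrand is compact and of norm $O(e^s)$. So $K_i^*fK_i\equiv f$ for smooth $f$, and then for all continuous $f$. Applying this to $f$, $\bar f$ and $|f|^2$, we find
$(fK_i-K_if)^*(fK_i-K_if)\equiv0$. This completes the proof of Theorem \ref{t1}.

\subsection{The Universal Group}

We now let $Y=\T^2$, $G=\SL_2(\Z)$ and $\Sigma=\Psi_G(\T^2)/\fK$.

\begin{lemma}\label{sigma}
The $C^*$-algebra $\Sigma$ is separable and nuclear. It contains two isometries with orthogonal ranges. The index map $K_1(\Sigma)\to\Z$ is surjective.
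\end{lemma}

\begin{proof}
The algebra $\Sigma$ is a quotient of the full crossed product $C(S^*\T^2)\rtimes G$. Sending a covector to its direction gives an equivariant map $S^*\T^2\to\R P^1$, where $g$ acts on $\R P^1$ by its
inverse transpose. Now $G$ is discrete in $\SL_2(\R)$, and $\R P^1$ is the quotient of $\SL_2(\R)$ by a closed amenable subgroup. So the action on $\R P^1$ is amenable, hence so is the action on $S^*\T^2$,
and the crossed product is nuclear \cite[Sections 4.3 and 5.4]{BO}.

Any proper closed arc in $\R P^1$ can be mapped by $G$ into any nonempty open arc. Indeed, the powers of a parabolic element fixing a rational point outside the closed arc contract it to that point,
and $G$ is transitive on the rational points. Choose real $f_1,f_2\in C(\R P^1)\subset\Sigma$, supported in proper closed arcs, with $f_1^2+f_2^2=1$. Choose $g_{ik}\in G$, $i,k=1,2$, such that the four sets
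$g_{ik}(\supp f_k)$ are pairwise disjoint. The elements
$$
s_i=T_{g_{i1}}f_1+T_{g_{i2}}f_2\in\Sigma
$$
then satisfy $s_i^*s_j=\delta_{ij}$.

For the last assertion let $X\subset\T^2$ be a disc. The boundary map $K_1(C_0(S^*X^\circ))\to K_0(C_0(T^*X^\circ))$ is onto \cite[Section 3]{MSS}, and the topological index of $X^\circ$ is an isomorphism by Bott periodicity.
By the Atiyah-Singer theorem there is therefore an elliptic system of index one on $\T^2$.
\end{proof}

We use two results on a separable nuclear $C^*$-algebra $\mathcal A$.

\begin{enumerate}
\item Kirchberg's existence theorem, in the form of \cite[Theorem A]{Ga}. If $\mathcal B$ is a unital $C^*$-algebra containing two isometries with orthogonal ranges, then every element of $KK(\mathcal A,\mathcal B)$ is the class of a full,
hence injective, $*$-homomorphism $\mathcal A\to\mathcal B$.
\item A consequence of Voiculescu's theorem \cite{Vo}; see \cite[Chapters 15 and 17]{Bl}. If $\mathcal A$ is unital, then two unital embeddings of $\mathcal A$ into Calkin algebras with the same class in $KK^1(\mathcal A,\C)$ are conjugate by an
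operator which is unitary modulo $\fK$.
\end{enumerate}

Let $\fA$ be as in Theorem \ref{t2}, and put $\mathcal A=\fA/\fK$. Since $\mathcal A$ and $\Sigma$ are nuclear, the extensions $\fA$ and $\Psi_G(\T^2)$ define classes
$$
[\fA]\in KK^1(\mathcal A,\C),\qquad[\Psi]\in KK^1(\Sigma,\C).
$$
By Lemma \ref{sigma} there is $e\in KK^1(\C,\Sigma)$ with $e\otimes_\Sigma[\Psi]=1$. Choose an injective $*$-homomorphism $\phi\colon\mathcal A\to\Sigma$ with class $[\fA]\otimes_\C e$. Then
$$
\phi^*[\Psi]=[\fA]\otimes_\C e\otimes_\Sigma[\Psi]=[\fA].
$$
Replacing $\phi$ by $s_1\phi(\cdot)s_1^*$ does not change its class, so we may assume $\phi(1)\ne1$. Lift $\phi(1)$ to the projection onto a subspace $\fH_0\subset L^2(\T^2)$. This subspace has infinite codimension.

By the second result there is an operator $U\colon\fH\to\fH_0$, unitary modulo $\fK$, such that $UAU^*$ lifts $\phi(A+\fK)$ for every $A\in\fA$. By polar decomposition, $U$ is a compact perturbation of a partial isometry with finite-dimensional kernel.
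Mapping this kernel isometrically into $\fH_0^\perp$, we get an isometry $J_0\equiv U$, and
$$
J_0\fA J_0^*\subset\Psi_G(\T^2).
$$
By Theorem \ref{t1}, the isometry $J=K_1J_0$ satisfies $J\fA J^*\subset\fN+\fK$.

It remains to see that Boutet de Monvel's algebra satisfies the hypotheses. It is separable and contains $1$ and $\fK$. By \cite[Section 1.3]{MSS}, the kernel of the boundary symbol modulo $\fK$ is the algebra of $C_0$-sections of a matrix bundle over $S^*X^\circ$.
The image of the boundary symbol is an extension of the algebra of sections of a matrix bundle over $\partial X$ by the algebra of sections of a bundle of Wiener-Hopf algebras over $S^*\partial X$.
All of these are of type I, so the whole algebra is nuclear. This proves Theorem \ref{t2}.

\section{Index Theory}\label{s4}

Let $A$ be an elliptic element of Boutet de Monvel's algebra, and let $J$ be as in Theorem \ref{t2}. The operator
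$$
\widehat A=JAJ^*+(1-JJ^*)=1+J(A-1)J^*\in1+\fN+\fK
$$
is unitarily equivalent to $A\oplus1$. By the definition of $\fN$ there are $a_k\in\C\Gamma$ such that $\vartheta(a_k)\to1$, while $T(a_k)\to\widehat A$ modulo $\fK$. For large $k$ the operator $T(a_k)$ is therefore Fredholm, and
$$
\ind T(a_k)=\ind A=\ind_t(p[A]).
$$

In the same way, an elliptic $N\times N$ system $P=(P_{ij})$ of order zero on a closed manifold $Y$ yields the scalar operator
$$
\widehat P=1+\sum_{i,j=1}^NK_i(P_{ij}-\delta_{ij})K_j^*\in1+\fN+\fK .
$$
By the last assertion of Theorem \ref{t1}, it commutes with $C(Y)$ modulo $\fK$ and defines the same class in the $K$-homology of $Y$ as $P$.

We turn to Theorem \ref{t3}(a). Let $\Gamma$ be the group of Section \ref{s1} with $Y$ a point. By Lemma \ref{wh},
\begin{equation}\label{allwh}
E\psi(D)\in\fN+\fK\qquad\text{for all }\psi\in C_0(\R).
\end{equation}
We take
$$
\psi(\tau)=\Big(\frac{\tau-i}{\tau+i}\Big)^{\pm k}-1 .
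$$
By the Gohberg-Krein index theorem for Wiener-Hopf operators, $1+E\psi(D)$ is Fredholm, and its index is $k$ for one choice of the sign. We may assume $\varepsilon<1$. By \eqref{allwh} there is $a\in\C\Gamma$ with $\|\vartheta(a)-1\|<\varepsilon$ such that $T(a)$ is
as close to $1+E\psi(D)$ modulo $\fK$ as we wish.

Since $\psi(-\tau)=\overline{\psi(\tau)}$, the operator $E\psi(D)$ commutes with complex conjugation. So do all $T(g)$ and $\vartheta(g)$. We may therefore replace the coefficients of $a$ by their real parts, and then by nearby rational numbers.
Then $T(a)$ is Fredholm of index $k$ on $L^2(\R^d)$.

Outside $\ball^d$, the operator $T(a)$ is multiplication by $\sum a_g$. This number is not zero, because $\pi$ contains the trivial representation. So $T(a)$ has index $k$ on $L^2(\ball^d)$.
Now choose a chart in $X^\circ$ in which the given density is Lebesgue measure. After a dilation, $\ball^d$ fits into this chart, and $\Gamma$ extends to $X$ by the identity. This proves (a).

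For (b), let $\Gamma$ be generated by the rotations in $\cS$, by a finitely generated dense subgroup of $\SL_d(\R)$, and by the translation $g_0$ by a vector $x_0\ne0$. Define $\fN$ with $\lambda$ in place of $\vartheta$, and $H$ with the rotations
$r$ in place of $\tilde r$. As in the proof of Lemma \ref{compress}, $T(H)^n\to\Pi$ and $\lambda(H)^n\to0$. Hence $\Pi T(g)\Pi\in\fN$ for all $g\in\Gamma$.

We conjugate with the Fourier transform, which commutes with $\Pi$. For a linear map $B$, the operator $\Pi T(B)\Pi$ becomes $\varphi_{B^T}(D)$. The matrices $B^T$ with $B\in\Gamma$ linear and not orthogonal are dense in $\SL_d(\R)$.
By Lemma \ref{spherical} and $\varphi_1=1$, the corresponding functions $\varphi_{B^T}$ generate $C_0(\R)$. The operator $\Pi T(g_0)\Pi$ becomes multiplication by
$$
m(s)=\int_{S^{d-1}}\exp(-ie^{s/2}x_0\cdot\omega)\,d\omega .
$$
This function tends to $1$ at $-\infty$ and to $0$ at $+\infty$, so $m\,\psi(D)\equiv E\psi(D)$. Thus \eqref{allwh} holds again, and we conclude as before. This finishes the proof of Theorem \ref{t3}.

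\begin{remark}
The affine action in (b) extends to an action by projective transformations on the closed hemisphere $X$, the radial compactification of $\R^d$. This action is real-analytic and topologically free. On half-densities, the $T(g)$ are the usual unitary
shift operators. The operators $T(a)$ of Theorem \ref{t3}(b) and the identity have trajectory symbols in the same class of $K_1(C(S^*X)\rtimes_r\Gamma)$, but different indices. So, without amenability, neither the vanishing of the index of
functional operators nor an index formula in terms of this class survives, even for such actions.

There is no conflict with index theorems which assume the symbol to be invertible in the full crossed product, or in a subalgebra of it. Under that hypothesis a functional operator is invertible. Ours are Fredholm operators to which those theorems do not apply.
\end{remark}

{\small
\begin{thebibliography}{99}

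\bibitem{AMMS} J.~Aastrup, S.~T.~Melo, B.~Monthubert, and E.~Schrohe. Boutet de Monvel's calculus and groupoids I. \emph{J. Noncommut. Geom.} 4 (2010), 313--329.

\bibitem{AL} A.~Antonevich and A.~Lebedev. \emph{Functional Differential Equations I: $C^*$-theory.} Longman, Harlow, 1994.

\bibitem{BNSS} A.~Baldare, V.~E.~Nazaikinskii, A.~Yu.~Savin, and E.~Schrohe. $C^*$-algebras of transmission problems and elliptic boundary value problems with shift operators. arXiv:2605.26593.

\bibitem{BSS} A.~Baldare, A.~Yu.~Savin, and E.~Schrohe. Fredholm criteria for $G$-pseudodifferential operators. arXiv:2605.14778.

\bibitem{Bl} B.~Blackadar. \emph{$K$-Theory for Operator Algebras.} 2nd ed., Cambridge University Press, 1998.

\bibitem{BdM} L.~Boutet de Monvel. Boundary problems for pseudo-differential operators. \emph{Acta Math.} 126 (1971), 11--51.

\bibitem{BO} N.~P.~Brown and N.~Ozawa. \emph{$C^*$-Algebras and Finite-Dimensional Approximations.} Amer. Math. Soc., 2008.

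\bibitem{DS} C.~Debord and G.~Skandalis. Adiabatic groupoid, crossed product by $\R_+^*$ and pseudodifferential calculus. \emph{Adv. Math.} 257 (2014), 66--91.

\bibitem{Dr} V.~G.~Drinfeld. Finitely additive measures on $S^2$ and $S^3$, invariant with respect to rotations. \emph{Funct. Anal. Appl.} 18 (1984), 245--246.

\bibitem{DN} C.~Dru\c tu and P.~W.~Nowak. Kazhdan projections, random walks and ergodic theorems. \emph{J. Reine Angew. Math.} 754 (2019), 49--86.

\bibitem{ESS} E.~Ewert, A.~Yu.~Savin, and E.~Schrohe. Elliptic boundary value problems and partial group actions. arXiv:2605.29750.

\bibitem{Ga} J.~Gabe. Classification of $\mathcal O_\infty$-stable $C^*$-algebras. \emph{Mem. Amer. Math. Soc.} 293 (2024), no.~1461.

\bibitem{HLS} N.~Higson, V.~Lafforgue, and G.~Skandalis. Counterexamples to the Baum-Connes conjecture. \emph{Geom. Funct. Anal.} 12 (2002), 330--354.

\bibitem{Lu} A.~Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures.} Birkh\"auser, Basel, 1994.

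\bibitem{Ma} G.~A.~Margulis. Some remarks on invariant means. \emph{Monatsh. Math.} 90 (1980), 233--235.

\bibitem{MSS} S.~T.~Melo, T.~Schick, and E.~Schrohe. A $K$-theoretic proof of Boutet de Monvel's index theorem for boundary value problems. \emph{J. Reine Angew. Math.} 599 (2006), 217--233.

\bibitem{NSS} V.~E.~Nazaikinskii, A.~Yu.~Savin, and B.~Yu.~Sternin. \emph{Elliptic Theory and Noncommutative Geometry.} Birkh\"auser, Basel, 2008.

\bibitem{Su} D.~Sullivan. For $n>3$ there is only one finitely additive rotationally invariant measure on the $n$-sphere defined on all Lebesgue measurable subsets. \emph{Bull. Amer. Math. Soc.} 4 (1981), 121--123.

\bibitem{Vo} D.~Voiculescu. A non-commutative Weyl-von Neumann theorem. \emph{Rev. Roumaine Math. Pures Appl.} 21 (1976), 97--113.

\bibitem{Zw} M.~Zworski. \emph{Semiclassical Analysis.} Amer. Math. Soc., 2012.

\end{thebibliography}
}
\end{document}
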